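\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\WO}{\mathrm{WO}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\fld}{\mathrm{fld}}
\newcommand{\ck}{\mathrm{ck}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\newenvironment{enum1}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enuma}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}

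\title{Countable ranks at all projective levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl, Schlicht and Welch showed that Kechris' ordinal $\gamma^1_2$ is the supremum of the lengths of countable $\Pi^1_1$-ranks and $\Sigma^1_2$-ranks. We determine these lengths exactly and, assuming projective determinacy, extend the result to every projective level. A countable ordinal is the length of a $\Pi^1_n$-rank if and only if the set of codes for smaller ordinals is $\Sigma^1_{n+1}$. For odd $n$, each such ordinal is even the least length of a rank on some $\Pi^1_n$ set. In particular, the supremum for $\Pi^1_3$-ranks is $\gamma^1_4$. We also show that the existence of $0^\#$ does not decide whether countable $\Sigma^1_2$ and $\Pi^1_2$ prewellorders have the same supremum. These results answer several questions of Carl, Schlicht and Welch.
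\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{rank}, or norm, sorts a set of reals into a wellordered sequence of layers. One requires that, given an element of the set, membership in the layers up to this element can be both verified and refuted within the complexity of the set. The standard example sorts the set $\WO$ of codes for countable ordinals by order type. Every $\Pi^1_1$ set and every $\Sigma^1_2$ set has a rank of its own complexity. Under projective determinacy ($\PD$), the same holds for $\Pi^1_n$ and $\Sigma^1_{n+1}$ for all odd $n$ \cite{Mo09}.

A lightface pointclass has only countably many ranks, so those of countable length have a countable supremum. Carl, Schlicht and Welch \cite[Theorem 1.1]{CSW} computed it for $\Pi^1_1$ and $\Sigma^1_2$. In both cases it is the supremum $\tau$ of the ordinals that are $\Sigma_2$-definable over $L_{\omega_1}$, and $\tau$ equals Kechris' ordinal $\gamma^1_2$. They obtained the same value for wellfounded $\Sigma^1_2$ relations and for several classes of prewellorders. The ordinal had appeared before as the supremum of the Borel ranks of $\Pi^1_1$ Borel sets, in work of Kechris, Marker and Sami \cite{KMS}, and as the supremum of countable semidecision times of infinite time Turing machines \cite{CSWdec}.

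The ranks that give the lower bound in \cite{CSW} are built from levels of $L$, and their lengths are stable ordinals. This leaves three problems, all raised in \cite[Section 6]{CSW}. What is the supremum for $\Pi^1_3$ and higher classes under $\PD$? Which individual ordinals are least, or unique, lengths of ranks on a set? Finally, do those classes of $\Sigma^1_2$ and $\Pi^1_2$ prewellorders that reach beyond $\tau$ all have the same supremum?

\subsection{Results}

Our main result identifies the lengths themselves, at every level. Write $\WO_{<\nu}$ for the set of codes for ordinals below $\nu$, and let
$$S_n=\{\nu<\omega_1\mid \WO_{<\nu}\text{ is }\Sigma^1_n\},\qquad \gamma^1_n=\sup S_n .$$
This agrees with the usual definition of $\gamma^1_2$ by Lemma \ref{cuts}. As usual, $\delta^1_n$ is the supremum of the ordinals with a $\Delta^1_n$ code.

\begin{theorem}\label{main}
Let $n\geq1$, and assume $\PD$ if $n\geq 2$. The following conditions are equivalent for every countable ordinal $\nu>0$:
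\begin{enum1}
\item
\begin{enuma}
\item $\nu\in S_{n+1}$.
\item $\nu$ is the least element of a subset of $\omega_1$ that is $\Pi_n$-definable over $H_{\omega_1}$.
\end{enuma}
\item $\nu$ is the rank of a wellfounded $\Sigma^1_{n+1}$ relation on a $\Sigma^1_{n+1}$ set.
\item $\nu$ is the length of
\begin{enuma}
\item a $\Pi^1_n$-rank,
\item a $\Sigma^1_{n+1}$-rank.
\end{enuma}
\item $\nu$ is the length of
\begin{enuma}
\item a (strict) $\Pi^1_n$ prewellorder on a $\Pi^1_n$ set,
\item a $\Delta^1_{n+1}$ prewellorder on $2^\omega$,
\item a strict $\Sigma^1_{n+1}$ prewellorder on a $\Sigma^1_{n+1}$ set.
\end{enuma}
\item $\nu+1$ is the length of a $\Sigma^1_n$ prewellorder on
\begin{enuma}
\item $2^\omega$,
\item a $\Sigma^1_n$ set.
\end{enuma}
\item If $n$ is odd: $\nu$ is the \emph{least} length of a $\Pi^1_n$-rank on some $\Pi^1_n$ set.\\
If $n$ is even: $\nu<\delta^1_{n+1}$.
\end{enum1}
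Here each subitem is a separate condition. In particular, the countable ranks and lengths of each of the kinds in (2)--(5) have strict supremum $\gamma^1_{n+1}$.
\end{theorem}

The theorem is proved in Section \ref{sec lengths}. For $n=1$ it is a theorem of $\ZFC$ that sharpens parts (2)--(4) of \cite[Theorem 1.1]{CSW}. Knowing the supremum does not determine the lengths, since $S_2$ has gaps below $\tau$ (Proposition \ref{gaps}). Condition (6) for $n=1$ answers the question of \cite{CSW} on minimal lengths for $\Pi^1_1$-ranks.

For $n=3$, the supremum of the lengths of countable $\Pi^1_3$-ranks is $\gamma^1_4$. This answers \cite[Question 6.5]{CSW}. More generally, the periodic pattern observed in \cite[Figure 2]{CSW} continues through the projective hierarchy, as shown in Figure \ref{fig}. The identity $\gamma^1_n=\delta^1_n$ for odd $n\geq3$ is a theorem of Kechris \cite{Ke75}, which we use.

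\begin{figure}[H]
\begin{tabular}{l|l|l}
 & supremum $\gamma^1_n$ & supremum $\gamma^1_{n+1}$\\ \hline
$\Delta^1_n$ & (strict) pwo's on $2^\omega$ or $\Delta^1_n$ sets & \\ \hline
$\Sigma^1_n$ & ranks & pwo's on $2^\omega$ or $\Sigma^1_n$ sets\\
 & strict pwo's on $2^\omega$ or $\Sigma^1_n$ sets & \\ \hline
$\Pi^1_n$ & pwo's on $2^\omega$ & ranks\\
 & & pwo's on $\Pi^1_n$ sets\\
 & & strict pwo's on $2^\omega$ or $\Pi^1_n$ sets\\ \hline
\end{tabular}
\caption{Countable ranks and prewellorders (pwo's) under $\PD$.}
\label{fig}
\end{figure}

No inner model theory is needed. For a prewellorder of length $\nu\in S_{n+1}$, it suffices to take witnesses for the statements ``$\xi<\nu$'' and order them by $\xi$. The difficulty with ranks is that one must also recognise the reals outside their domain. We solve this by admitting only optimal witnesses, and by letting each real carry optimal witnesses for all smaller ordinals.

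The next result, proved in Section \ref{sec countable}, concerns unique lengths.

\begin{theorem}\label{unique}
The following conditions are equivalent for every countable ordinal $\nu$:
\begin{enuma}
\item $\nu\in S_2$ and $\nu\leq\omega_1^L$.
\item Some countable $\Pi^1_1$ set has a $\Pi^1_1$-rank of length $\nu$.
\item Some countable $\Pi^1_1$ set has exactly one $\Pi^1_1$-rank, and its length is $\nu$.
\end{enuma}
\end{theorem}

Thus if $\omega_1^L=\omega_1$, the countable ordinals that occur as the unique length of $\Pi^1_1$-ranks on a set are exactly the elements of $S_2$.

In Section \ref{sec second} we study the case $n=2$ without determinacy. The five classes of prewellorders in the right column of Figure \ref{fig} then form the third column of \cite[Figure 2]{CSW}. There they are shown to reach beyond the first Silver indiscernible if $0^\#$ exists, and \cite[Question 6.4]{CSW} asks whether their suprema are then equal. Let $\varepsilon$ be the strict supremum of the lengths of countable $\Sigma^1_2$ prewellorders on $2^\omega$. In $\ZFC$, three of the five suprema equal $\varepsilon$ and the other two equal $\gamma^1_3$.

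\begin{theorem}\label{second}\
\begin{enum1}
\item $\tau<\varepsilon\leq\gamma^1_3$.
\item $\varepsilon=\gamma^1_3$ if $\PD$ holds, if $V=L$, or if $V=L[0^\#]$.
\item If $V=L$ or $V=L[0^\#]$, then $\varepsilon<\delta^1_3\leq \gamma^1_3$ holds in some c.c.c.\ forcing extension.
\end{enum1}
\end{theorem}

So the answer to that question is independent of $\ZFC$ + ``$0^\#$ exists'', provided this theory is consistent. Part (3) also shows that this theory does not prove Theorem \ref{main} for $n=2$. Part (1) settles a problem from \cite[Section 4.3]{CSW}.\footnote{The problem is phrased for $\Pi^1_2$ prewellorders on $2^\omega$. We read it as asking about strict ones, since the non-strict ones have supremum $\tau$ by \cite[Figure 2]{CSW}.}

\section{Preliminaries}

\subsection{Notation}

We work in $\ZFC$. Pointclasses are lightface unless a parameter is displayed. Tuples and $\omega$-sequences of reals and integers are identified with elements of $2^\omega$ by $\Delta^1_1$ bijections.

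$\LO$ and $\WO$ are the sets of codes for linear orders and for wellorders on subsets of $\omega$. For $w\in\LO$, we write $\fld(w)$ for its field and $w\res k$ for its restriction to the strict predecessors of $k\in \fld(w)$. The order type of $w\in\WO$ is $|w|$. The isomorphism relation $\cong$ on $\LO$ is $\Sigma^1_1$. For $v,w\in\WO$, each of $|v|<|w|$, $|v|=|w|$ and $|v|=|w|+1$ can be expressed both by a $\Sigma^1_1$ formula and by a $\Pi^1_1$ formula.

A relation on countable ordinals is $\Gamma$ \emph{in the codes} if its preimage under $w\mapsto|w|$ is in $\Gamma$. For $n\geq1$, a subset of $\omega_1$ is $\Sigma^1_{n+1}$ in the codes if and only if it is $\Sigma_n$-definable over $H_{\omega_1}$ (see \cite[Lemma 25.25]{Je03} for $n=1$; the general case follows by induction).

\subsection{Ranks}

A \emph{prewellorder} is a wellfounded linear quasiorder. Its \emph{length} is the order type of its quotient. We call it a \emph{$\Gamma$ prewellorder} if $\leq$ is in $\Gamma$, and a \emph{strict $\Gamma$ prewellorder} if $<$ is in $\Gamma$. The \emph{rank} of a wellfounded relation on a set $A$ is the set of ranks of elements of $A$, which is an ordinal.

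\begin{definition}
Let $A\in\Gamma$ and let $r\colon A\to\nu$ be a surjection onto an ordinal. Put $r(y)=\infty$ for $y\notin A$. We call $r$ a \emph{$\Gamma$-rank of length $\nu$} if the following relations are in $\Gamma$:
$$x\sqsubseteq y\iff x\in A\wedge r(x)\leq r(y),\qquad x\sqsubset y\iff x\in A\wedge r(x)<r(y).$$
\end{definition}

This is the notion of \cite[Section 2.5]{CSW}, with the canonical choice of relations made there. We use the following standard reformulation.

\begin{lemma}\label{test}
Let $A\in\Pi^1_n$ and let $r\colon A\to\nu$ be surjective.
\begin{enum1}
\item $r$ is a $\Pi^1_n$-rank if and only if there are $\Sigma^1_n$ relations $\preceq$ and $\prec$ such that for all $x\in A$ and all reals $y$, we have $y\preceq x\Leftrightarrow r(y)\leq r(x)$ and $y\prec x\Leftrightarrow r(y)<r(x)$.
\item If $r$ is a $\Pi^1_n$-rank and $A\neq2^\omega$, then $r(x)\leq r(y)$ defines a $\Sigma^1_n$ prewellorder on $2^\omega$ of length $\nu+1$.
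\end{enum1}
\end{lemma}
\begin{proof}
For $x\in A$, the required equivalences say that $y\preceq x\Leftrightarrow \neg(x\sqsubset y)$ and $y\prec x\Leftrightarrow\neg(x\sqsubseteq y)$. This gives (1). For (2), note that $r(x)\leq r(y)\Leftrightarrow\neg(y\sqsubset x)$ for all $x$ and $y$.
\end{proof}

We also use Kleene's recursion theorem in the following form \cite[Section 3H]{Mo09}. Let $U\subseteq\omega\times X$ be the standard universal $\Pi^1_n$ set for one of our spaces $X$. For each $\Pi^1_n$ set $R\subseteq\omega\times X$, there is a computable $g$ with $U_{g(e)}=R_e$ for all $e$, and there is some $e$ with $U_e=R_e$.

\subsection{Determinacy}

We need three consequences of $\PD$.

\begin{fact}[{\cite[Sections 4B, 4E, 6B and 6C]{Mo09}}]\label{periodicity}
Let $n$ be odd, and assume $\PD$ if $n>1$. Every $\Pi^1_n$ set has a $\Pi^1_n$-rank, every $\Pi^1_n$ relation has a $\Pi^1_n$ uniformisation, and $\Sigma^1_{n+1}$ has the reduction property.
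\end{fact}

\begin{fact}[Third periodicity theorem {\cite[Section 6E]{Mo09}}]\label{third}
Assume $\PD$ and let $n\geq2$ be even. If player I has a winning strategy in a game on $\omega$ whose payoff set for I is $\Sigma^1_n$, then I has a $\Delta^1_{n+1}$ winning strategy.
\end{fact}

\begin{fact}[Kechris \cite{Ke75}]\label{kechris}
Assume $\PD$ and let $n\geq3$ be odd. Every nonempty subset of $\omega_1$ that is $\Pi^1_n$ in the codes has an element with a $\Delta^1_n$ code.
\end{fact}

\section{Definable initial segments}

\subsection{Kechris' ordinals}

We first collect the basic properties of the sets $S_n$.

\begin{lemma}\label{cuts}
Let $n\geq1$.
\begin{enum1}
\item $\nu\in S_n$ if and only if $\nu+1\in S_n$. Hence $\gamma^1_n$ is countable and is the strict supremum of $S_n$.
\item If $n\geq2$, then $S_n$ consists of the least elements of the nonempty subsets of $\omega_1$ that are $\Pi^1_n$ in the codes.
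\item $\delta^1_n\subseteq S_n$. Equality holds for $n=1$ and, under $\PD$, for all odd $n$.
\end{enum1}
\end{lemma}
\begin{proof}
(1) We have $w\in\WO_{<\nu+1}$ if and only if $w\in\LO$ and $w\res k\in\WO_{<\nu}$ for all $k\in\fld(w)$. Conversely, $w\in\WO_{<\nu}$ if and only if $w\cong v\res k$ for some $v\in\WO_{<\nu+1}$ and $k\in\fld(v)$. Moreover, $S_n$ is a countable set.

(2) If $\nu\in S_n$, then $\omega_1\setminus\nu$ is $\Pi^1_n$ in the codes. Conversely, let $\nu=\min X$, where $X$ is $\Pi^1_n$ in the codes. Then $w\in\WO_{<\nu}$ if and only if $w\in\WO$, $|w|\notin X$, and $|w\res k|\notin X$ for all $k\in\fld(w)$. This is $\Sigma^1_n$.

(3) If $v$ is a $\Delta^1_n$ code for $\nu$, then $\WO_{<\nu}=\{w\mid\exists k\in\fld(v)\ w\cong v\res k\}$ is $\Sigma^1_n$. The reverse inclusion is $\Sigma^1_1$ boundedness for $n=1$. For odd $n\geq3$, it follows from (2) and Fact \ref{kechris}.
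\end{proof}

By (2), our $\gamma^1_2$ is the ordinal of that name in \cite{KMS,CSW}. Thus $\gamma^1_2=\tau$ by \cite[Proposition 3.2]{CSW}.

\subsection{Gaps below $\tau$}

Fix a universal $\Sigma^1_2$ set $W\subseteq\omega\times2^\omega$. Let $\nu_e\leq\omega_1$ be the least ordinal with no code in $W_e$. Then $S_2=\{\nu_e\mid e\in\omega\}\cap\omega_1$, and the relation $\xi<\nu_e$ is $\Sigma^1_2$ in the codes. By Shoenfield absoluteness for $\mathrm{Col}(\omega,\xi)$-generic extensions of $L$, this relation is defined over $L_{\omega_1}$ by a $\Sigma_1$ formula $\psi(e,\xi)$; see \cite[proof of Proposition 3.2]{CSW}.

\begin{proposition}\label{gaps}
The set $\{\xi\mid\xi<\tau\}$ is $\Sigma_2$-definable over $L_{\omega_1}$, and it has an element outside $S_2$.
\end{proposition}
\begin{proof}
We have $\xi<\tau$ if and only if $L_{\omega_1}\models\exists e\,\exists\beta\,(\psi(e,\xi)\wedge\neg\psi(e,\beta))$, where $\beta$ ranges over ordinals.

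Let $X$ be the set of countable $\beta$ for which there is an infinite $\alpha<\beta$ such that for all $e\in\omega$, either $L_\beta\models\psi(e,\alpha)$ or $\nu_e<\alpha$. Any such $\alpha$ differs from all $\nu_e$, so $\alpha\notin S_2$. Conversely, an infinite countable $\alpha\notin S_2$ puts all sufficiently large countable $\beta$ into $X$. Thus $X\neq\emptyset$. Since $\nu_e<\alpha$ means $\exists\xi<\alpha\ \neg(\xi<\nu_e)$, the set $X$ is $\Pi^1_2$ in the codes. So $\min X<\tau$, and there is some $\alpha<\min X$ outside $S_2$.
\end{proof}

\section{Lengths of ranks}\label{sec lengths}

\subsection{The upper bound}

The next argument is the standard use of trees of decreasing sequences, as in \cite[Lemma 4.1]{CSW}. It needs no determinacy.

\begin{proposition}\label{upper}
If a wellfounded $\Sigma^1_n$ relation $R$ on a $\Sigma^1_n$ set $A$ has countable rank $\nu$, then $\nu\in S_n$.
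\end{proposition}
\begin{proof}
For $w\in\LO$, let $T_w$ be the tree of finite strictly $w$-decreasing sequences. We claim that $w\in\WO_{<\nu}$ if and only if there is a family $\langle x_t\mid t\in T_w\rangle$ in $A$ with $x_{t^\frown k}\mathrel Rx_t$ whenever $t^\frown k\in T_w$. This condition is $\Sigma^1_n$.

Given such a family, $T_w$ is wellfounded. Its root has rank $|w|$, and this is at most the $R$-rank of $x_\emptyset$. Conversely, if $|w|<\nu$, choose $x_\emptyset$ of rank at least $|w|$. Then recursively choose $x_{t^\frown k}\mathrel Rx_t$ of rank at least $|w\res k|$.
\end{proof}

\subsection{The lower bound}

For $z=(w,y)\in\LO\times2^\omega$, write $w(z)=w$. If $w\in\WO$, we call $\ell(z)=|w|$ the \emph{level} of $z$. For $M\subseteq\WO\times2^\omega$, let $M_\xi=\{z\in M\mid\ell(z)=\xi\}$. We start with those parts of Theorem \ref{main} that follow directly from the definition of $S_{n+1}$.

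\begin{proposition}\label{easy}
Let $n\geq1$ and $0<\nu\in S_{n+1}$. Then conditions (2), (3b) and (4) of Theorem \ref{main} hold, without any determinacy assumption.
\end{proposition}
\begin{proof}
Take a $\Pi^1_n$ set $P\subseteq\WO\times2^\omega$ with projection $\WO_{<\nu}$, and order $P$ by level. This is a prewellorder of length $\nu$, and both it and its strict part are $\Pi^1_n$. As $P$ is $\Delta^1_{n+1}$, the function $\ell\res P$ is a $\Sigma^1_{n+1}$-rank. Adding the complement of $P$ to the lowest class gives a $\Delta^1_{n+1}$ prewellorder on $2^\omega$ of length $\nu$.
\end{proof}

There is no reason for $\ell\res P$ to be a $\Pi^1_n$-rank, since its initial segments need not be $\Sigma^1_n$ in any real. We therefore look for sets in which each element describes its own level.

\begin{definition}
A \emph{$\Pi^1_n$ witness system of height $\nu$} consists of a $\Pi^1_n$ set $M\subseteq\WO\times2^\omega$ with $\ell[M]=\nu$ and a $\Sigma^1_n$ relation $E$ such that
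$$\{z'\mid z'\mathrel Ez\}=M_{\ell(z)}\quad\text{for all }z\in M.$$
\end{definition}

For any $M\subseteq\WO\times2^\omega$, let $A(M)$ be the set of sequences $x\in M^\omega$ with
\begin{equation}\label{levels}
\{\ell(x(i))\mid i\in\omega\}=\{\xi\mid\xi\leq\ell(x(0))\},
\end{equation}
and let $r(x)=\ell(x(0))$ for $x\in A(M)$. Condition \eqref{levels} says that no entry has level above $\ell(x(0))$, and that for each $k\in\fld(w(x(0)))$ some entry has level $|w(x(0))\res k|$. For sequences in $\WO\times2^\omega$, it is therefore expressed both by a $\Pi^1_1$ formula and by a $\Sigma^1_1$ formula $\theta(x)$. In particular, $A(M)$ is $\Pi^1_n$ if $M$ is, uniformly in a definition of $M$.

\begin{lemma}\label{system}
If $(M,E)$ is a $\Pi^1_n$ witness system of height $\nu$, then $r$ is a $\Pi^1_n$-rank on $A(M)$ of length $\nu$.
\end{lemma}
\begin{proof}
Since $\nu$ is countable and $\ell[M]=\nu$, the range of $r$ is $\nu$. Define $\Sigma^1_n$ relations by
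\begin{align*}
x'\preceq x&\iff\theta(x')\wedge\forall i\,\exists k\ \ x'(i)\mathrel Ex(k),\\
x'\prec x&\iff x'\preceq x\wedge\exists k\in\fld(w(x(0)))\ \ w(x'(0))\cong w(x(0))\res k .
\end{align*}
Let $x\in A(M)$. The entries of $x$ lie in $M$ and have exactly the levels ${\leq}r(x)$. So the clause $\forall i\,\exists k\ x'(i)\mathrel Ex(k)$ says that all entries of $x'$ lie in $M$ and have level ${\leq}r(x)$. If this holds, then $\theta(x')$ expresses \eqref{levels} for $x'$. Hence $x'\preceq x$ if and only if $x'\in A(M)$ and $r(x')\leq r(x)$. The corresponding statement for $\prec$ follows. Now apply Lemma \ref{test}.
\end{proof}

It remains to construct witness systems. The construction depends on the parity of $n$.

\subsection{Odd levels}

In this subsection $n$ is odd, and we assume $\PD$ if $n>1$. We keep only the witnesses of least rank on each level, as in the first step of the Novikov--Kond\^o uniformisation argument. We shall need this uniformly in an index.

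Let $U\subseteq\omega\times(2^\omega)^2$ be the standard universal $\Pi^1_n$ set. Fix a $\Pi^1_n$-rank $\rho$ on $U$, with relations $\sqsubseteq$ and $\sqsubset$. For $e\in\omega$, let $P^e=U_e\cap(\WO\times2^\omega)$ and define
\begin{align*}
z\in M^e&\iff z\in P^e\wedge\forall z'\,\bigl(w(z')\cong w(z)\rightarrow(e,z)\sqsubseteq(e,z')\bigr),\\
z'\mathrel{E^e}z&\iff w(z')\cong w(z)\wedge\neg\bigl((e,z)\sqsubset(e,z')\bigr).
\end{align*}

\begin{lemma}\label{minimise}
The relation $z\in M^e$ is $\Pi^1_n$ in $(e,z)$, and $\ell[M^e]=\ell[P^e]$. If $\ell[P^e]$ is a countable ordinal $\nu$, then $(M^e,E^e)$ is a $\Pi^1_n$ witness system of height $\nu$.
\end{lemma}
\begin{proof}
Since $\cong$ is $\Sigma^1_1$, the first relation is $\Pi^1_n$ and the second is $\Sigma^1_n$. The set $M^e_\xi$ consists of those $z\in P^e_\xi$ for which $\rho(e,z)$ is least. So it is nonempty whenever $P^e_\xi$ is. For $z\in M^e_\xi$, the relation $z'\mathrel{E^e}z$ says that $z'\in P^e_\xi$ and $\rho(e,z')\leq\rho(e,z)$. This means $z'\in M^e_\xi$.
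\end{proof}

This already yields a $\Pi^1_n$-rank of length $\nu$ for each $\nu\in S_{n+1}$. To exclude shorter ranks on the same set, we insert a jump between consecutive levels.

\begin{lemma}\label{jump}
There is a function $j\colon2^\omega\to2^\omega$ with $\Pi^1_n$ graph such that $j(x)\notin\Delta^1_n(x)$ for all $x$.
\end{lemma}
\begin{proof}
The relation $y\notin\Delta^1_n(x)$ arises from a universal $\Pi^1_n$ set by Boolean operations and number quantifiers. So it has the form $\exists y'\,Q(x,\langle y,y'\rangle)$ with $Q\in\Pi^1_n$. Every section $Q_x$ is nonempty. Let $j$ uniformise $Q$.
\end{proof}

\begin{theorem}\label{odd}
For each $\nu\in S_{n+1}$ there is a $\Pi^1_n$ set $A\neq 2^\omega$ that has a $\Pi^1_n$-rank of length $\nu$, but no shorter one.
\end{theorem}
\begin{proof}
Take a $\Pi^1_n$ set $P$ with projection $\WO_{<\nu}$. Let $R(e,w,\langle u,x,v\rangle)$ be the conjunction of the following conditions:
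\begin{enuma}
\item $(w,u)\in P$.
\item $v=j(x)$.
\item If $w$ has a largest element, then $x\in A(M^e)$ and $|w|=r(x)+1$.
\end{enuma}
This is $\Pi^1_n$ by Lemma \ref{minimise}. By the recursion theorem, fix $e$ with $U_e=R_e$. Then $P^e=R_e$. Write $M=M^e$, $E=E^e$ and $A=A(M)$.

\begin{claim*}
$\ell[P^e]=\nu$.
\end{claim*}
\begin{proof}
By (a), all levels are below $\nu$. We show $P^e_\xi\neq\emptyset$ by induction on $\xi<\nu$. Take $(w,u)\in P$ with $|w|=\xi$. If $\xi$ is $0$ or a limit, then $(w,\langle u,x,j(x)\rangle)\in P^e$ for every $x$. If $\xi=\eta+1$, then $M$ has elements of all levels ${\leq}\eta$, by the inductive hypothesis and Lemma \ref{minimise}. So there is some $x\in A$ with $r(x)=\eta$, and $(w,\langle u,x,j(x)\rangle)\in P^e$.
\end{proof}

By Lemmas \ref{minimise} and \ref{system}, $r$ is a $\Pi^1_n$-rank on $A$ of length $\nu$. We now choose reals $x_\xi\in A$ with $r(x_\xi)=\xi$ for all $\xi<\nu$. If $\xi+1<\nu$, pick an element $(w,\langle u,x,v\rangle)$ of $M_{\xi+1}$ and let $x_\xi=x$. This is a suitable choice by (c). If $\xi+1=\nu$, the choice is arbitrary.

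\begin{claim*}
If $B\subseteq A$ is $\Sigma^1_n(x_\xi)$, then $r(x)\leq\xi$ for all $x\in B$.
\end{claim*}
\begin{proof}
Suppose not. Then $\xi+1<\nu$, and some element of $B$ has an entry of level $\xi+1$. Let $Z$ be the set of all entries of level $\xi+1$ of elements of $B$. As $x_\xi$ contains a code for $\xi$, the set $Z$ is a nonempty $\Sigma^1_n(x_\xi)$ subset of $M_{\xi+1}$. Therefore
$$M_{\xi+1}=\{z'\mid\exists z\in Z\ \ z'\mathrel Ez\}$$
is $\Sigma^1_n(x_\xi)$ as well. By (b) and the choice of $x_\xi$,
$$\{j(x_\xi)\}=\{v\mid\exists w,u\ \ (w,\langle u,x_\xi,v\rangle)\in M_{\xi+1}\}.$$
So $\{j(x_\xi)\}$ is $\Sigma^1_n(x_\xi)$. Then $j(x_\xi)\in\Delta^1_n(x_\xi)$, contradicting Lemma \ref{jump}.
\end{proof}

Let $r'$ be any $\Pi^1_n$-rank on $A$. By Lemma \ref{test}, the set $\{x\mid r'(x)\leq r'(x_\xi)\}$ is a $\Sigma^1_n(x_\xi)$ subset of $A$. By the last claim, it contains no $x_\eta$ with $\eta>\xi$. Thus $\langle r'(x_\xi)\mid\xi<\nu\rangle$ is strictly increasing, and $r'$ has length at least $\nu$.
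\end{proof}

\subsection{Even levels}

In this subsection $n\geq2$ is even and $\PD$ holds. Now $\Pi^1_n$ lacks the rank property, and we use singletons instead. The next lemma is essentially the singleton case of Moschovakis' representation of $\Delta^1_{n+1}$ sets as injective images of $\Pi^1_n$ sets (see \cite[Section 6E]{Mo09}). We claim no originality for it, but include a direct proof.

\begin{lemma}\label{singleton}
Every $\Delta^1_{n+1}$ real is computable from a $\Pi^1_n$ singleton.
\end{lemma}
\begin{proof}
It suffices to work in $\omega^\omega$, since one can replace a function by its graph. Uniformising the standard universal set gives an enumeration $\langle f_e\mid e\in\omega\rangle$ of the partial functions on $\omega$ with $\Pi^1_{n+1}$ graphs, such that $f_e(k)=l$ is $\Pi^1_{n+1}$ in $(e,k,l)$ and the $s$-$m$-$n$ theorem holds. The total ones are exactly the $\Delta^1_{n+1}$ elements of $\omega^\omega$. Choose $\Sigma^1_n$ relations $C$ and $C'$ with
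$$f_e(k)=l\iff\forall u\ C(e,k,l,u),\qquad\exists l'\neq l\ f_e(k)=l'\iff\forall v\ C'(e,k,l,v).$$
Regard both as relations in $(e,k,l,u,v)$. By reduction, there are disjoint $\Sigma^1_n$ sets $D\subseteq C$ and $D'\subseteq C'$ with $D\cup D'=C\cup C'$. In the game $G(e,k,l)$, players I and II alternately play the digits of $v$ and $u$, respectively. Player I wins if $(u,v)\in D_{e,k,l}$.

Suppose that $f_e$ is total. Then for all $k$ and $l$, exactly one of the two displayed conditions holds. So $D_{e,k,l}$ and $D'_{e,k,l}$ are complementary. If $f_e(k)=l$, then I wins by playing some $v$ with $\neg C'(e,k,l,v)$. Otherwise II wins by playing some $u$ with $\neg C(e,k,l,u)$.

Regard each element of $\omega^\omega$ as a strategy for I. Let $B(e,x,y)$ say that for all $k$, no play according to $(y)_k$ lies in $D'_{e,k,x(k)}$. This is a $\Pi^1_n$ relation. If $f_e$ is total, then $B(e,x,y)$ says that each $(y)_k$ is winning in $G(e,k,x(k))$, and hence it implies $x=f_e$.

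\begin{claim*}
There is a computable $g$ such that whenever $f_e$ is total, $f_{g(e)}$ is total and $B(e,f_e,f_{g(e)})$ holds.
\end{claim*}
\begin{proof}
Let $H(e,k,d)$ say that $f_d$ is total and that, for some $l$ with $f_e(k)=l$, all plays according to $f_d$ lie in $D_{e,k,l}$. For total $f_d$, the equation $\sigma=f_d$ is equivalent to the $\Sigma^1_{n+1}$ formula $\forall i,m\,(f_d(i)=m\rightarrow\sigma(i)=m)$. So $H$ is $\Pi^1_{n+1}$. Uniformise it by a partial function $d(e,k)$ with $\Pi^1_{n+1}$ graph. If $f_e$ is total, then $d(e,k)$ is defined for all $k$ by Fact \ref{third}. Now take a computable $g$ with $f_{g(e)}(\langle k,i\rangle)=f_{d(e,k)}(i)$.
\end{proof}

Given a total $f_e$, let $e_0=e$ and $e_{i+1}=g(e_i)$. Then $\langle f_{e_i}\mid i\in\omega\rangle$ is the unique sequence $\langle b_i\mid i\in\omega\rangle$ that satisfies the $\Pi^1_n$ condition $\forall i\ B(e_i,b_i,b_{i+1})$. It computes $f_e$.
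\end{proof}

\begin{proposition}\label{even}
For each $\nu\in S_{n+1}$ there is a $\Pi^1_n$ witness system of height $\nu$.
\end{proposition}
\begin{proof}
We have $\nu<\delta^1_{n+1}$ by Lemma \ref{cuts}. By Lemma \ref{singleton}, there are a $\Pi^1_n$ singleton $b$ and a Turing functional $\Phi$ such that $\Phi(b)$ is a code for $\nu$. Let
$$M=\{(w,y)\mid y=b\wedge w\in\WO\wedge|w|<|\Phi(y)|\},$$
and let $(w',y')\mathrel E(w,y)$ hold if $w'\cong w$ and $y'=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1a) and (1b) are equivalent by Lemma \ref{cuts}(2). In each of (3)--(5), the domain and the strict part of the prewellorder are $\Sigma^1_{n+1}$. So each of (2)--(5) implies (1a), by Proposition \ref{upper} and Lemma \ref{cuts}(1).

Assume (1a). Proposition \ref{easy} gives (2), (3b) and (4). There is a $\Pi^1_n$-rank of length $\nu$ on a proper subset of $2^\omega$: use Theorem \ref{odd} for odd $n$, and Proposition \ref{even} with Lemma \ref{system} for even $n$. This gives (3a), and (5) follows by Lemma \ref{test}(2).

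For odd $n$, condition (6) follows from (1a) by Theorem \ref{odd}, and it implies (3a). For even $n$, it is equivalent to (1a) by Lemma \ref{cuts}(3). The claim about suprema follows from Proposition \ref{upper} and Lemma \ref{cuts}(1).
\end{proof}

The entries of Figure \ref{fig} follow, because a prewellorder on $2^\omega$ is $\Sigma^1_n$ if and only if its strict part is $\Pi^1_n$, and vice versa. For the left column with $n=1$, use Proposition \ref{upper} and computable wellorders.

\subsection{Limit lengths}

Condition (5) of Theorem \ref{main} covers only successor lengths. At even levels this restriction can be removed, but for $n=1$ it cannot be removed in general.

\begin{proposition}\label{limit}\
\begin{enum1}
\item Assume $\PD$ and let $n\geq2$ be even. Every limit ordinal $\lambda\in S_{n+1}$ is the length of a $\Sigma^1_n$ prewellorder on $2^\omega$.
\item If $\omega_1^L$ is countable, then $\omega_1^L\in S_2$, but no $\Sigma^1_1$ prewellorder on a $\Sigma^1_1$ set has length $\omega_1^L$.
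\end{enum1}
\end{proposition}
\begin{proof}
(1) Let $b$ be a $\Pi^1_n$ singleton that computes a code $v$ for $\lambda$. The elements of $\fld(v)$ that lie $v$-above all numerically smaller elements form a cofinal sequence of type $\omega$. Cutting $v$ at these points, we get $\lambda=\sum_{i<\omega}(\alpha_i+1)$, where $b$ computes codes for the $\alpha_i$ uniformly in $i$. The proofs of Proposition \ref{even} and Lemmas \ref{system} and \ref{test}(2) give prewellorders of lengths $\alpha_i+1$ on $2^\omega$ that are $\Sigma^1_n$ uniformly in $i$. Take their ordered sum on $\omega\times2^\omega$.

(2) Let $\kappa=\omega_1^L$. The set $\WO_{<\kappa}$ consists of the codes isomorphic to an element of $\WO\cap L$, so it is $\Sigma^1_2$. Suppose that $\leq$ is a $\Sigma^1_1$ prewellorder of length $\kappa$ on a $\Sigma^1_1$ set $A$. By Shoenfield absoluteness, $A\cap L$ contains strictly increasing sequences of all lengths below $\kappa$. So it is cofinal in $A$ and has length $\kappa$. Since $\kappa$ is regular in $L$, every subset of $A\cap L$ that belongs to $L_\kappa$ has an upper bound in $A$.

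Write $x\leq y$ as $\exists z\,\chi(x,y,z)$ with $\chi$ arithmetical. Take propositional variables for the digits of a real $\dot y$ and of reals $\dot z_x$ for $x\in 2^\omega\cap L$. The infinitary theory $\{\chi(x,\dot y,\dot z_x)\mid x\in A\cap L\}$ is $\Sigma_1$ over the countable admissible set $L_\kappa$, and each of its subsets in $L_\kappa$ has a model. By Barwise compactness \cite[Section III.5]{Ba75}, the whole theory has a model. This yields an upper bound for $A\cap L$ in $A$, which is impossible as $\kappa$ is a limit ordinal.
\end{proof}

\subsection{Countable sets}\label{sec countable}

To obtain a unique rank, we build a $\Pi^1_1$ set that is a strictly increasing chain of hyperdegrees. Such chains are familiar from the theory of the largest thin $\Pi^1_1$ set \cite{Ke75b}. Our task is to stop at a prescribed length.

\begin{proof}[Proof of Theorem \ref{unique}]
Clearly (c) implies (b). If (b) holds, then $\nu\in S_2$ by Proposition \ref{upper}. Moreover, $\nu\leq\omega_1^L$, since $\omega_1^L$ bounds the lengths of $\Pi^1_1$-ranks on countable $\Pi^1_1$ sets \cite[Section 4.5]{CSW}.

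Assume (a). Each $\xi<\nu$ has an $L$-least code, and the set of these codes is $\Sigma^1_2$. By uniformisation, there is a $\Pi^1_1$ set $Q\subseteq\WO_{<\nu}\times2^\omega$ with exactly one element of each level $\xi<\nu$. Let $j$ be as in Lemma \ref{jump} for $n=1$. By the recursion theorem, there is a $\Pi^1_1$ set $A$ that consists of exactly the reals $\langle s,j(s)\rangle$, where $s=\langle w,u,\langle x_k\mid k\in\omega\rangle\rangle$ satisfies:
\begin{itemize}[leftmargin=2pc]
\item $(w,u)\in Q$.
\item If $k\notin\fld(w)$, then $x_k$ is constantly $0$.
\item If $k\in\fld(w)$, then $x_k\in A$, and the $w$-component of $x_k$ is a wellorder of type $|w\res k|$.
\end{itemize}
By induction on $\xi<\nu$, the set $A$ has exactly one element $a_\xi=\langle s_\xi,j(s_\xi)\rangle$ whose $w$-component has type $\xi$. It has no other elements. If $\xi<\eta<\nu$, then $a_\xi$ is an entry of $s_\eta$, so $a_\eta\notin\Delta^1_1(a_\xi)$.

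The set $A$ has some $\Pi^1_1$-rank by Fact \ref{periodicity}. Let $r'$ be any such rank. The set $\{x\mid r'(x)\leq r'(a_\xi)\}$ is countable and $\Sigma^1_1(a_\xi)$. By the effective perfect set theorem \cite[4F.1]{Mo09}, all its elements are $\Delta^1_1(a_\xi)$. Hence $r'(a_\xi)<r'(a_\eta)$ whenever $\xi<\eta$. It follows that $r'(a_\xi)=\xi$ for all $\xi<\nu$.
\end{proof}

\section{$\Sigma^1_2$ prewellorders}\label{sec second}

We now drop determinacy. By Propositions \ref{upper} and \ref{easy}, countable $\Pi^1_2$ prewellorders on $\Pi^1_2$ sets have supremum $\gamma^1_3$, and so do the strict ones. Proposition \ref{upper} also gives $\varepsilon\leq\gamma^1_3$.

The other three classes in the right column of Figure \ref{fig} have supremum $\varepsilon$. For strict $\Pi^1_2$ prewellorders on $2^\omega$, take complements. Next, suppose that $\leq$ is a $\Sigma^1_2$ prewellorder on a nonempty set $A$ that is the projection of a $\Pi^1_1$ set $Q$. By the basis theorem, there is a $\Delta^1_2$ real $x_0\in A$. Send $(x,y)$ to $x$ if $(x,y)\in Q$, and to $x_0$ otherwise. Pulling $\leq$ back along this $\Delta^1_2$ surjection gives a $\Sigma^1_2$ prewellorder on $2^\omega$ of the same length.

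\subsection{Long prewellorders}

The next lemma makes a witness unique by pairing it with a bound for the refutations of all earlier candidates. The same device appears in the proof of functional projection from a good wellorder by Fischer, Khomskii, Li and Millhouse \cite{FKLM}, who credit the result for $L$ to Kanovei and Lyubetsky. Our witnesses are ordinals, so we need not assume that all reals lie in the inner model.

\begin{lemma}\label{La}
Let $a$ be a $\Pi^1_2$ singleton and $\nu$ a countable ordinal. Suppose that $\{\xi\mid\xi<\nu\}$ is $\Sigma_2$-definable over $L_{\omega_1}[a]$ in the parameter $a$. Then there is a $\Pi^1_2$ witness system of height $\nu$. In particular, $\nu+1<\varepsilon$.
\end{lemma}
\begin{proof}
Let $\exists p\,\varphi(\xi,p,a)$ be the definition, where $\varphi$ is $\Pi_1$. For countable ordinals, let $R(\xi,\beta,\gamma)$ say that $\beta>\max(\xi,\omega)$ and that $L_{\beta+\gamma}[a]\models\varphi(\xi,p,a)$ for some $p\in L_\beta[a]$. This is $\Delta^1_2$ in the codes, uniformly in $a$. Since $L_\beta[a]$ is countable and $\Pi_1$ formulas persist downwards,
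$$\xi<\nu\iff\exists\beta\,\forall\gamma\ R(\xi,\beta,\gamma).$$
For $\xi<\nu$, let $\beta_\xi$ be the least such $\beta$. Let $\gamma_\xi$ be the least $\gamma$ that satisfies, for $\beta=\beta_\xi$,
\begin{equation}\label{refute}
\forall\beta'<\beta\ \exists\gamma'<\gamma\ \neg R(\xi,\beta',\gamma').
\end{equation}
A triple $(\xi,\beta,\gamma)$ has the form $(\xi,\beta_\xi,\gamma_\xi)$ with $\xi<\nu$ if and only if $\forall\gamma'\,R(\xi,\beta,\gamma')$ holds and $\gamma$ is least with \eqref{refute}. Bounded ordinal quantifiers become number quantifiers in the codes, so this is $\Pi^1_2$ in the codes and $a$. As $a$ is a $\Pi^1_2$ singleton, the set
$$M=\{(w,\langle y,u,v\rangle)\mid y=a,\ w\in\WO_{<\nu},\ u,v\in\WO,\ |u|=\beta_{|w|},\ |v|=\gamma_{|w|}\}$$
is $\Pi^1_2$. Let $E$ relate two such tuples if their $y$-components are equal and their other components are respectively isomorphic. Then $(M,E)$ is a witness system of height $\nu$. The last claim follows from Lemmas \ref{system} and \ref{test}(2).
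\end{proof}

\begin{proof}[Proof of Theorem \ref{second} (1) and (2)]
Proposition \ref{gaps} and Lemma \ref{La} with $a=0$ give $\tau<\varepsilon$. Under $\PD$, we have $\varepsilon=\gamma^1_3$ by Theorem \ref{main}. Suppose that $V=L[a]$, where $a$ is $0$ or the $\Pi^1_2$ singleton $0^\#$. Then $H_{\omega_1}=L_{\omega_1}[a]$, so Lemma \ref{La} applies to every $\nu\in S_3$. Hence $\gamma^1_3\leq\varepsilon$.
\end{proof}

\subsection{Short prewellorders}

To separate $\varepsilon$ from $\gamma^1_3$, we make a large countable ordinal $\Delta^1_3$ by a forcing that does not increase $\varepsilon$. The first lemma adapts the product argument of Foreman and Magidor \cite{FM95} for thin equivalence relations; see also \cite{Sch14} and \cite[Section 5.2]{CSW}. We write $\QQ^\omega$ for the finite support product of $\omega$ copies of $\QQ$.

\begin{lemma}\label{nonew}
Suppose that $\PP=\QQ^\omega$ is c.c.c.\ and $G$ is $\PP$-generic over $V$. Then every class of a $\Sigma^1_2$ prewellorder on $2^\omega$ in $V[G]$ contains a real in $V$. Hence $\varepsilon^{V[G]}\leq\varepsilon^V$.
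\end{lemma}
\begin{proof}
Fix a $\Sigma^1_2$ formula that defines a prewellorder $\leq$ on $2^\omega$ in $V[G]$. The induced equivalence relation $\equiv$ is also $\Sigma^1_2$. The forcing $\PP$ is weakly homogeneous and isomorphic to $\PP^\omega$. So both forcings force that the formula defines a prewellorder on $2^\omega$. Let $\dot x$ be a nice $\PP$-name for a real. In a product of copies of $\PP$, let $\dot x_i$ name the value of $\dot x$ under the $i$-th generic filter.

\begin{claim*}
The set of $q\in\PP$ with $(q,q)\Vdash_{\PP^2}\dot x_0\equiv\dot x_1$ is dense.
\end{claim*}
\begin{proof}
Given $p\in\PP$, take $\vec q\in\PP^\omega$ with $q_0\leq p$ that decides the position of $\dot x_0$ in the prewellorder to be $\alpha$. Take $m>0$ outside the support of $\vec q$. Exchanging the coordinates $0$ and $m$ gives a condition that forces $\dot x_m$ to have position $\alpha$. Hence the common extension $\vec q\,'$, obtained from $\vec q$ by putting $q_0$ in coordinate $m$, forces $\dot x_0\equiv\dot x_m$. Every $\PP^2$-generic filter containing $(q_0,q_0)$, placed in the coordinates $0$ and $m$, extends by further forcing to a $\PP^\omega$-generic filter containing $\vec q\,'$. By Shoenfield absoluteness, $q=q_0$ is as required.
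\end{proof}

Pick such a $q\in G$. In $V$, take a countable $N\prec H_\vartheta$ containing $\PP$, $q$ and $\dot x$, where $\vartheta$ is large and regular. Use bars for images under the transitive collapse of $N$. Since $\PP$ is c.c.c., the pointwise image $\bar G$ of $G\cap N$ is $\bar\PP$-generic over $\bar N$, and it evaluates the image of $\dot x$ as $x=\dot x^G$.

Choose in $V$ a filter $g\ni\bar q$ that is generic over $\bar N$. Then choose in $V[G]$ a filter $h\ni\bar q$ that is generic over both $\bar N[g]$ and $\bar N[\bar G]$. Let $x_g$ and $x_h$ be the corresponding values of the name. By elementarity, $x_g\equiv x_h$ holds in $\bar N[g\times h]$ and $x\equiv x_h$ holds in $\bar N[\bar G\times h]$. Both statements are $\Sigma^1_2$, so they persist from these transitive models of $\ZFC^-$ to $V[G]$. Thus $x\equiv x_g\in V$.

By Shoenfield absoluteness, the formula defines in $V$ the restriction of $\leq$ to $V$. We have shown that this restriction has the same length. Since $\omega_1$ is preserved, $\varepsilon^{V[G]}\leq\varepsilon^V$.
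\end{proof}

Making a given real projectively definable by c.c.c.\ forcing goes back to Jensen and Solovay \cite{JS70} and Harrington \cite{Ha77}. We need a forcing of the form $\QQ^\omega$, so we give a short construction that codes by meagreness.

\begin{lemma}\label{coding}
Suppose that $V=L[a]$, where $a$ is $0$ or $0^\#$. For each $s\subseteq\omega$, there is a c.c.c.\ forcing $\PP=\QQ^\omega$ which forces that $s$ is $\Sigma^1_3$.
\end{lemma}
\begin{proof}
Define $N_\xi$ and $c_\xi\in2^\omega$ by recursion on $\xi<\omega_1$. Let $N_\xi$ be the least $L_\beta[a]$ with $\beta>\xi$ that satisfies $\ZFC^-$ and contains $\langle c_\eta\mid\eta<\xi\rangle$. Let $c_\xi$ be the $L[a]$-least Cohen real over $N_\xi$. The models $N_\xi$ are countable and increasing, and every real lies in one of them. The reals $c_\xi$ are distinct. If $\xi<\eta_1<\dots<\eta_m$, then $c_\xi,c_{\eta_1},\dots,c_{\eta_m}$ are mutually generic over $N_\xi$. By the product lemma, we obtain:
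\begin{equation}\label{mutual}
c_\xi\text{ is Cohen over }N_\xi[\langle c_\eta\mid\eta\in I\rangle]\text{ for each finite }I\subseteq\omega_1\setminus\{\xi\}.
\end{equation}
For $k\in\omega$, let $C_k=\{c_{\omega\cdot\xi+k}\mid\xi<\omega_1\}$. The relation $x\in C_k$ is $\Sigma_1$ over $L_{\omega_1}[a]$ in $a$. So it is $\Sigma^1_2(a)$ in every c.c.c.\ extension.

Let $C=\bigcup_{k\in s}C_k$. A condition in $\QQ$ is a pair $(u,F)$ of finite sets $u\subseteq2^{<\omega}$ and $F\subseteq C$ such that no element of $u$ is an initial segment of an element of $F$. The order is reverse inclusion in both coordinates. Conditions in $\PP=\QQ^\omega$ are compatible exactly if their coordinatewise union is a condition. In particular, conditions with the same $u$-parts are compatible, so $\PP$ is c.c.c.

\begin{claim*}
$\PP$ forces that $C_k$ is meagre if and only if $k\in s$.
\end{claim*}
\begin{proof}
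The strings in the $u$-parts of the $i$-th generic filter generate a dense open set $O_i$. Any $c\in C$ can be added to the $F$-part of a new coordinate, so it is forced to lie outside some $O_i$. Thus $C$ becomes meagre.

Now let $k\notin s$. Suppose that $p_0\Vdash C_k\subseteq\bigcup_{i\in\omega}[\dot T_i]$, where the $\dot T_i$ are names for nowhere dense subtrees of $2^{<\omega}$. For each $i$ and each $t\in2^{<\omega}$, fix a maximal antichain of conditions that decide $t\in\dot T_i$. These antichains are countable, so one real $z$ codes them together with their decisions. Choose $\xi$ with $z\in N_\xi$ and $c_\xi\in C_k$. There are $p\leq p_0$ and $i\in\omega$ with $p\Vdash c_\xi\in[\dot T_i]$.

Let $T=\{t\mid p\Vdash t\in\dot T_i\}$. This is a nowhere dense tree with $c_\xi\in[T]$. Moreover, $t\in T$ if and only if $p$ is incompatible with all conditions in the antichain for $(i,t)$ that force $t\notin\dot T_i$. So $T$ is arithmetical in $z$ and the finitely many reals that occur in $p$. These reals lie in $C$, so they differ from $c_\xi$. This contradicts \eqref{mutual}.
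\end{proof}

In the extension, $k\in s$ therefore holds if and only if there are a real $a'$ and a sequence $\langle T_i\mid i\in\omega\rangle$ of nowhere dense trees such that $a'=a$ and $C_k\subseteq\bigcup_i[T_i]$. The condition $a'=a$ is $\Pi^1_2$, and the inclusion is $\Pi^1_2$ in $a'$ and the trees. So $s$ is $\Sigma^1_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} (3)]
Take $w\in\WO$ with $|w|=\varepsilon^V$. Apply Lemma \ref{coding} to $s=\{2k+w(k)\mid k\in\omega\}$. In the extension $V[G]$, the real $w$ is $\Delta^1_3$. By Lemmas \ref{nonew} and \ref{cuts}(3),
$$\varepsilon^{V[G]}\leq|w|<(\delta^1_3)^{V[G]}\leq(\gamma^1_3)^{V[G]}.\qedhere$$
\end{proof}

In this extension, $|w|$ belongs to $S_3$. By Lemma \ref{test}, it is not the length of a $\Pi^1_2$-rank. Thus conditions (1) and (3a) of Theorem \ref{main} are not equivalent there for $n=2$.

\section{Conclusion and open questions}

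Under $\PD$, we have found the suprema for all classes in Figure \ref{fig}. We have also found the exact sets of countable lengths, with one exception, which Proposition \ref{limit} shows to behave differently.

\begin{question}
For odd $n$, which countable limit ordinals are lengths of $\Sigma^1_n$ prewellorders on $2^\omega$?
\end{question}

Theorem \ref{odd} describes the least lengths of $\Pi^1_1$-ranks. The proof does not apply to $\Sigma^1_2$, since every $\Sigma^1_2(x)$ singleton is $\Delta^1_2(x)$ and so there is no analogue of Lemma \ref{jump}. The following part of the problem in \cite[Section 6]{CSW} thus remains open.

\begin{question}
Which countable ordinals are least lengths of $\Sigma^1_2$-ranks on $\Sigma^1_2$ sets?
\end{question}

Finally, we have not lifted those parts of \cite[Theorem 1.1]{CSW} that refer to $L$. The natural replacement for $L$ at the level of $\Sigma^1_4$ is the canonical inner model $M_2$ with two Woodin cardinals.

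\begin{question}
Suppose that $M_2^\#$ exists and is iterable. Is $\gamma^1_4$ the supremum of the ordinals that are $\Sigma_2$-definable over $M_2|\omega_1$?
\end{question}

\end{document}
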